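\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm,bbm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$\ul p$-KdV tau-functions and $\mc W(\mf{gl}_N,\ul p)$]
{A short proof that $\ul p$-KdV tau-functions solve the Hamiltonian hierarchy of $\mc W(\mf{gl}_N,\ul p)$}
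\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpentier, De Sole, Kac, Valeri and van de Leur attached to each tau-function of the $\ul p$-reduced multicomponent KP hierarchy a solution of the Hamiltonian hierarchy of the classical $\mc W$-algebra $\mc W(\mf{gl}_N,\ul p)$. We give a short proof of their theorem, for every partition $\ul p$. The main step is a single formula of Adler type for the flows of all the generators. It is obtained from a companion matrix by one division with remainder, without constructing the generators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a partition $\ul p=(p_1\geq\dots\geq p_r>0)$ of an integer $N\geq2$, and suppose that its largest part occurs $r_1$ times. Two integrable hierarchies are attached to $\ul p$. One is the $\ul p$-reduced $r$-component KP hierarchy, or $\ul p$-KdV hierarchy, which is a system of bilinear equations for a tau-function \cite{KvdL03,KvdL23}. The other is a system of Hamiltonian equations for the generators of the classical affine $\mc W$-algebra $\mc W(\mf{gl}_N,\ul p)$ \cite{DSKV16a}. These generators are the coefficients of an $r\times r$ matrix differential operator $M$. The Hamiltonians are traces of fractional powers of the Lax operator $\mc L$, an $r_1\times r_1$ Schur complement of $M$.

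For $r=1$ both hierarchies amount to that of Gelfand and Dickey, by the work of the Kyoto school on one side (see \cite{Sato81,Dic03}) and of Drinfeld and Sokolov \cite{DS85} on the other. The Hamiltonian reduction was carried out for partitions into equal parts in \cite{FHM93}. Feh\'er and Marshall \cite{FM97} treated the partitions $(p,\dots,p,1,\dots,1)$, and pointed out that there the Lax operator no longer determines the fields. Constrained KP hierarchies were solved by multicomponent tau-functions in \cite{Zhang99} and, recently, in \cite{FCW26}.

For arbitrary $\ul p$, the main theorem of Carpentier, De Sole, Kac, Valeri and van de Leur \cite[Thm.7.1]{CDKVL20} says that every $\ul p$-KdV tau-function yields, by explicit formulas, a solution of the Hamiltonian hierarchy. Their proof is the only one known to us. It builds the generators inside the affine Poisson vertex algebra by a recursive Gauss elimination, and deduces that one block of $M$ is constant in time. It then recovers the flows of the other blocks from the flow of $\mc L$, by a uniqueness theorem for rational pseudodifferential operators. One constant is left over, and it is fixed by a separate computation. The goal of this paper is to prove the same result, Theorem \ref{thm:main} below, without any of these steps.

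Our first step is Theorem \ref{thm:flows}, which says that the $j$-th Hamiltonian equation is
\begin{equation}\label{eq:intro}
\frac{\partial M}{\partial t_j}=(\mc N_jM^{-1})_+M-M(M^{-1}\mc N_j)_+\,,
\qquad
\mc N_j=\begin{pmatrix}\mc L^{1+j/p_1}&0\\0&0\end{pmatrix}.
\end{equation}
To prove it, we lift a flow of the form $XM-MY$ to an infinitesimal gauge transformation of the companion matrix of $M$, and read off its Hamiltonian. The four blocks of \eqref{eq:intro} give the evolution of all the generators, and the lower right block is visibly zero. The second step, in Section \ref{sec:proof}, checks these equations for the functions attached to a tau-function. It needs only the linear equations and the constraint satisfied by the wave functions, which are derived in Sections \ref{sec:bil} and \ref{sec:lax}.

The tools are classical. The shape of \eqref{eq:intro} is that of Adler's map \cite{Adl79}, and the passage to a companion matrix is taken from \cite{DS85,FHM93,FM97}. Lemma \ref{lem:slice} is a form of the known principle that the Hamiltonian flows of a $\mc W$-algebra are the current algebra transformations preserving a gauge slice \cite{BFOFW90}; see also \cite{FORTW91,Din14}. Sections \ref{sec:bil} and \ref{sec:lax} use the usual arguments with bilinear identities \cite{DJKM81,KvdL03,Dic03}, and Proposition \ref{prop:wave} is in \cite[Sec.4]{CDKVL20}, apart from the equations for the higher coefficients of $\Phi^\pm$. What we add is formula \eqref{eq:intro} for arbitrary $\ul p$, with its direct derivation.

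No result of \cite{CDKVL20} is used, nor is the theorem of \cite{DSKV16a} that $\mc L$ is of Adler type. Beyond the basic calculus of pseudodifferential operators and $\lambda$-brackets, we quote only Theorem \ref{thm:structure}, which defines the generators and so is needed to state the result. References to \cite{CDKVL20} are to its arXiv version, and the points where we differ from it are recorded in Remarks \ref{rem:sign} and \ref{rem:compare}. All algebras are over $\mb C$.

\section{Review of the wave functions of the $\ul p$-KdV hierarchy}\label{sec:bil}

\subsection{Notation}

Let $\ul q=(p_{r_1+1},\dots,p_r)$. We write $z^{\ul p}=\diag(z^{p_1},\dots,z^{p_r})$, and similarly $z^{\ul q}$. Bold indices $\bm1,\bm2$ refer to blocks of sizes $r_1$ and $r-r_1$. If $r=r_1$, all terms involving the second block are absent.

Let $K=\sum_nK_nD^n$ be a matrix pseudodifferential operator in a derivation $D$. It has symbol $K(z)=\sum_nK_nz^n$, residue $\Res_DK=K_{-1}$, adjoint $K^*=\sum_n(-D)^n\circ K_n^T$ and differential part $K_+=K-K_-$. A derivation applied to an operator acts on its coefficients. The result of applying a differential operator $K$ to a function $u$ is written $K[u]$. We shall use two standard identities:
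\begin{align}
\Res_zK(z)\widetilde K(-z)^T&=\Res_D(K\widetilde K^*)\,,\label{eq:res}\\
\big(K\circ uD^{-1}\circ v\widetilde K^*\big)_-&=K[u]\,D^{-1}\circ\widetilde K[v]\,.\label{eq:minus}
\end{align}
The first is checked on monomials. In the second, $K$ and $\widetilde K$ are scalar differential operators. It holds because $K\circ u-K[u]$ is divisible by $D$ on the right, and $v\widetilde K^*-\widetilde K[v]$ is divisible by $D$ on the left.

\subsection{The bilinear identity}

The times are $\ul{\bm t}=(t^{(a)}_j)$, with $1\leq a\leq r$ and $j\geq1$. Put $\xi_a(\ul{\bm t},z)=\sum_jt_j^{(a)}z^j$ and $\xi=\diag(\xi_1,\dots,\xi_r)$. Adding $[z^{-1}]_a$ to $\ul{\bm t}$ means adding $z^{-j}/j$ to $t_j^{(a)}$ for every $j$. Let $\ul e_1,\dots,\ul e_r$ be the standard basis of $\mb Z^r$, and put $|\ul m|_a=m_1+\dots+m_a$ and $|\ul m|=|\ul m|_r$.

A \emph{$\ul p$-KdV tau-function} of charge $\kappa$ is a family of smooth functions $\{\tau^{\ul m}(\ul{\bm t})\}_{|\ul m|=\kappa}$ such that
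\begin{equation}\label{eq:hirota}
\begin{split}
\Res_z\sum_{b=1}^r&(-1)^{|\ul m'+\ul m''|_{b-1}}z^{m'_b-m''_b+\ell p_b-2}e^{\xi_b(\ul{\bm t}'-\ul{\bm t}'',z)}\\
&\times\tau^{\ul m'-\ul e_b}(\ul{\bm t}'-[z^{-1}]_b)\,\tau^{\ul m''+\ul e_b}(\ul{\bm t}''+[z^{-1}]_b)=0
\end{split}
\end{equation}
whenever $\ell\geq0$, $|\ul m'|=\kappa+1$ and $|\ul m''|=\kappa-1$. As usual, this stands for the equations obtained by taking any number of derivatives in $\ul{\bm t}'$ under the residue and then setting $\ul{\bm t}'=\ul{\bm t}''$.

Fix $\ul m$ with $|\ul m|=\kappa$, and work where $\tau^{\ul m}\neq0$. The \emph{wave functions} are the $r\times r$ matrices $\Psi^\pm=P^\pm(\pm z)e^{\pm\xi}$, where
\begin{equation}\label{eq:P}
P^\pm_{ab}(\pm z)=(-1)^{|\ul e_a|_{b-1}}z^{\delta_{ab}-1}\,
\frac{\tau^{\ul m\pm\ul e_a\mp\ul e_b}(\ul{\bm t}\mp[z^{-1}]_b)}{\tau^{\ul m}(\ul{\bm t})}
=\delta_{ab}+O(z^{-1})\,.
\end{equation}

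\begin{lemma}\label{lem:bil}
If $\mc D,\widetilde{\mc D}$ are matrix differential operators in the times, with coefficients independent of $z$, then
\begin{equation}\label{eq:bil}
\Res_z\mc D[\Psi^+]\,z^{\ell\ul p}\,\widetilde{\mc D}[\Psi^-]^T=0\,,\qquad\ell\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\ul m'=\ul m+\ul e_a$ and $\ul m''=\ul m-\ul e_c$, the sum in \eqref{eq:hirota} is the $(a,c)$ entry of $(\tau^{\ul m}\Psi^+)(\ul{\bm t}')\,z^{\ell\ul p}\,(\tau^{\ul m}\Psi^-)(\ul{\bm t}'')^T$. Apply $\mc D\circ(\tau^{\ul m})^{-1}$ in the variables $\ul{\bm t}'$ and set $\ul{\bm t}'=\ul{\bm t}''$. This gives the case $\widetilde{\mc D}=\id$. The general case follows by induction on the order of $\widetilde{\mc D}$, by differentiating \eqref{eq:bil}.
\end{proof}

\section{The constrained Lax operator and its eigenfunctions}\label{sec:lax}

Choose $\zeta\in\mb C$ with $\zeta^{p_1}=-1$, and consider the commuting derivations
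\begin{equation}\label{eq:D}
D=\sum_{a\leq r_1}\frac{\partial}{\partial t_1^{(a)}}\,,\qquad
\partial_{t_j}=\zeta^j\sum_{a\leq r_1}\frac{\partial}{\partial t_j^{(a)}}\,.
\end{equation}
Let $S^\pm=\id+O(D^{-1})$ be the operator with symbol $P^\pm_{\bm1\bm1}(z)$. Put $\Phi^\pm(z)=P^\pm_{\bm1\bm2}(z)$, and expand its entries as
$$
\Phi^\pm_{ab}(z)=\sum_{k\geq0}\phi^\pm_{ab;k}z^{-k-1}\,,\qquad a\leq r_1<b\,.
$$
Finally, let $\Lambda=\zeta S^+D\,(S^+)^{-1}$ and $B_j=(\Lambda^j)_+$.

\begin{proposition}\label{prop:wave}
\begin{enumerate}[(a)]
\item The $(a,c)$ entry of $(\Lambda^{p_1})_-$ is
$$
-\sum_{b>r_1}\ \sum_{i+k=p_b-1}(-1)^k\phi^+_{ab;i}\,D^{-1}\circ\phi^-_{cb;k}\,.
$$
\item For all $j\geq1$,
$$
\partial_{t_j}\Lambda=[B_j,\Lambda]\,,\qquad
\partial_{t_j}\Phi^+=B_j[\Phi^+]\,,\qquad
\partial_{t_j}\Phi^-=-B_j^*[\Phi^-]\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi^\pm_{\bm1}$ consist of the first $r_1$ rows of $\Psi^\pm$. We have $D[\xi_a]=z$ for $a\leq r_1$, and $D[\xi_a]=0$ otherwise. So, for an $r_1\times r_1$ differential operator $K$ in $D$,
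\begin{equation}\label{eq:action}
K[\Psi^\pm_{\bm1}]=\big((KS^\pm)(\pm z)\,,\ K[\Phi^\pm(\pm z)]\big)\,e^{\pm\xi}\,.
\end{equation}

(a) Take the upper left block of \eqref{eq:bil}, with $\mc D=D^n$ and $\widetilde{\mc D}=\id$. By \eqref{eq:action}, \eqref{eq:res} and \eqref{eq:minus}, it says that $\Res_D(D^n\circ\Theta_\ell)=0$, where
$$
\Theta_\ell=S^+D^{\ell p_1}(S^-)^*+\Res_z\Phi^+(z)\,z^{\ell\ul q}\,D^{-1}\circ\Phi^-(-z)^T\,.
$$
Since $n\geq0$ is arbitrary, $(\Theta_\ell)_-=0$. For $\ell=0$ the second summand vanishes, so $S^+(S^-)^*=\id$. For $\ell=1$ the first summand is therefore $-\Lambda^{p_1}$, and (a) follows.

(b) Put $\Lambda^+=\Lambda$, $\Lambda^-=\Lambda^*$ and $B_j^\pm=((\Lambda^\pm)^j)_+$, so that $B_j^-=B_j^*$. From $S^+(S^-)^*=\id$ we get $\Lambda^\pm S^\pm=S^\pm(\pm\zeta D)$. Together with \eqref{eq:action}, this gives
$$
(\partial_{t_j}\mp B_j^\pm)[\Psi^\pm_{\bm1}]=V^\pm(\pm z)\,e^{\pm\xi}\,,
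$$
where the first block of $V^\pm(z)$ is the symbol of $\partial_{t_j}S^\pm\pm((\Lambda^\pm)^j)_-S^\pm$, and the second block is $\partial_{t_j}\Phi^\pm\mp B_j^\pm[\Phi^\pm]$. Both blocks are $O(z^{-1})$.

Suppose that $V^\pm(z)$ has a non-zero leading term $vz^{-n-1}$, $n\geq0$. For the derivation $\bar D=\sum_{a=1}^r\partial/\partial t_1^{(a)}$ we have $\bar D^n[\Psi^\mp]=\big((\mp z)^n\id+O(z^{n-1})\big)e^{\mp\xi}$. Pairing this with $V^\pm(\pm z)e^{\pm\xi}$ in \eqref{eq:bil}, with $\ell=0$, gives $v=0$. Hence $V^\pm=0$. The second blocks give the equations for $\Phi^\pm$. The first block of $V^+$ gives $\partial_{t_j}\Lambda=-[(\Lambda^j)_-,\Lambda]=[B_j,\Lambda]$.
\end{proof}

\section{Review of $\mc W(\mf{gl}_N,\ul p)$ and of its Hamiltonian hierarchy}\label{sec:W}

\subsection{The $\mc W$-algebra and its generators}

We follow \cite{BDSK09,DSKV13,DSKV16a}. Index the basis of $\mb C^N$ by the pairs $(a,i)$ with $1\leq a\leq r$ and $1\leq i\leq p_a$, and give the basis vector $(a,i)$ the degree $\frac{p_a+1}2-i$. This defines a $\frac12\mb Z$-grading of $\mf g=\mf{gl}_N$, in which $f=\sum_a\sum_{i<p_a}E_{(a,i+1),(a,i)}$ has degree $-1$.

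The algebra of differential polynomials $\mc V(\mf g)=S(\mb C[\partial]\mf g)$ is a Poisson vertex algebra, with $\{g_\lambda\tilde g\}=[g,\tilde g]+\tr(g\tilde g)\lambda$ for $g,\tilde g\in\mf g$. Let $\rho:\mc V(\mf g)\to\mc V(\mf g_{\leq1/2})$ be the differential algebra homomorphism that fixes $\mf g_{\leq1/2}$ and sends $g\in\mf g_{\geq1}$ to $\tr(fg)$. The $\mc W$-algebra $\mc W=\mc W(\mf{gl}_N,\ul p)$ and its $\lambda$-bracket are
\begin{equation}\label{eq:Wdef}
\begin{gathered}
\mc W=\big\{w\in\mc V(\mf g_{\leq1/2})\ \big|\ \rho\{g_\lambda w\}=0\text{ for all }g\in\mf g_{\geq1/2}\big\}\,,\\
\{v_\lambda w\}^{\mc W}=\rho\{v_\lambda w\}\,.
\end{gathered}
\end{equation}
We write $\tint:\mc W\to\mc W/\partial\mc W$ for the quotient map, and $\{\tint h,w\}^{\mc W}=\{h_\lambda w\}^{\mc W}|_{\lambda=0}$.

An element $v\in\mc V(\mf g)$ can be evaluated at any $N\times N$ matrix $J$ with entries in a differential algebra: $v\mapsto v(J)$ is the differential algebra homomorphism that sends $g\in\mf g$ to $\tr(gJ)$. Let $U\subset\mf g$ be the span of the matrices
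$$
E_{ab}^i=E_{(a,1),(b,p_b-i)}\,,\qquad 1\leq a,b\leq r\,,\quad 0\leq i<\min\{p_a,p_b\}\,.
$$
It is a graded subspace of $\mf g_{\geq0}$, because $E^i_{ab}$ has degree $\frac{p_a+p_b}2-1-i$. The next result says that $f+U$ is a gauge slice.

\begin{theorem}[{\cite[Props.5.1, 5.2]{DSKV16a}, \cite[Cor.4.1]{DSKV16b}}]\label{thm:structure}
We have $\mf g=U\oplus[f,\mf g]$. There are unique elements $w_{ba;i}\in\mc W$ such that $w_{ba;i}$ takes the value $c_{ba;i}$ at the matrix $f+\sum c_{ba;i}E^i_{ab}$, where the $c_{ba;i}$ are differential indeterminates. These elements generate $\mc W$ freely as a differential algebra.
\end{theorem}

\subsection{The Lax operator and the hierarchy}

For operators over $\mc W$ we put $D=-\partial$. This will agree with \eqref{eq:D} after the substitution \eqref{eq:subst}. Call an $r\times r$ matrix differential operator \emph{admissible} if its $(a,b)$ entry has order less than $\min\{p_a,p_b\}$ for all $a,b$. The generators form the admissible operator $W$ with entries $W_{ab}=\sum_iw_{ba;i}D^i$. Set
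\begin{equation}\label{eq:ML}
M=-D^{\ul p}+W\,,\qquad
\mc L=M_{\bm1\bm1}-W_{\bm1\bm2}M_{\bm2\bm2}^{-1}W_{\bm2\bm1}\,.
\end{equation}
Since $D^{-\ul p}W$ and $WD^{-\ul p}$ have negative order, $M$ has the inverse
$$
M^{-1}=-(\id-D^{-\ul p}W)^{-1}D^{-\ul p}=-D^{-\ul p}(\id-WD^{-\ul p})^{-1}\,,
$$
and there are similar formulas for $M_{\bm2\bm2}^{-1}$. They show that, for admissible $\Delta$,
\begin{equation}\label{eq:neg}
M^{-1}\Delta\,,\quad\Delta_{\bm1\bm2}M_{\bm2\bm2}^{-1}\quad\text{and}\quad M_{\bm2\bm2}^{-1}\Delta_{\bm2\bm1}\quad\text{have negative order.}
\end{equation}
In particular $\mc L$ has leading term $-D^{p_1}$. So it has a unique $p_1$-th root $\mc L^{1/p_1}$ with leading term $\zeta D$. The \emph{Hamiltonian hierarchy} of $\mc W(\mf{gl}_N,\ul p)$ is
\begin{equation}\label{eq:ham}
\frac{\partial w_{ba;i}}{\partial t_j}=\{\tint h_j,w_{ba;i}\}^{\mc W}\,,\qquad
h_j=\frac{p_1}j\Res_D\tr\mc L^{j/p_1}\,,\qquad j\geq1\,.
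\end{equation}
The right-hand sides are differential polynomials in the generators. A \emph{solution} is a family of functions $w_{ba;i}(x,t_1,t_2,\dots)$ satisfying \eqref{eq:ham} with $\partial=\partial/\partial x$.

\begin{remark}\label{rem:sign}
As $\Res_D=-\Res_\partial$, the densities $h_j$ are those of \cite[Sec.2.3]{DSKV16a}. Their flows satisfy $\partial\mc L/\partial t_j=[(\mc L^{j/p_1})_+,\mc L]$, and these are the flows studied in \cite{CDKVL20}. In Section 6.4 of that paper the densities are printed with $\Res_\partial$ but without the minus sign. With the printed sign, every $t_j$ would have to be replaced by $-t_j$.
\end{remark}

\section{The solution attached to a tau-function}\label{sec:main}

In all the functions of Section \ref{sec:lax} we now substitute
\begin{equation}\label{eq:subst}
t_j^{(a)}=\zeta^jt_j-\delta_{j1}x\quad(a\leq r_1)\,,\qquad t_j^{(a)}=0\quad(a>r_1)\,.
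\end{equation}
The derivations \eqref{eq:D} become $D=-\partial/\partial x$ and $\partial_{t_j}=\partial/\partial t_j$, and Proposition \ref{prop:wave} remains true. The condition $\tau^{\ul m}\neq0$ is understood after this substitution, since $\tau^{\ul m}$ is the denominator in \eqref{eq:P}. Define $r_1\times(r-r_1)$ matrix differential operators $K^\pm$ by
\begin{equation}\label{eq:K}
K^\pm_{ab}=\sum_{\substack{i,n\geq0\\i+n<p_b}}\frac{x^i}{i!}\,\phi^\pm_{ab;n}\,D^{i+n}\,,\qquad a\leq r_1<b\,,
\end{equation}
and put
\begin{equation}\label{eq:sol}
\begin{gathered}
W_{\bm1\bm2}=-K^+\,,\qquad W_{\bm2\bm1}=(K^-)^*\,,\qquad W_{\bm2\bm2}=0\,,\\
W_{\bm1\bm1}=D^{p_1}\id+\big(\Lambda^{p_1}-W_{\bm1\bm2}D^{-\ul q}W_{\bm2\bm1}\big)_+\,.
\end{gathered}
\end{equation}
This operator $W$ is admissible, so the expansions $W_{ab}=\sum_iw_{ba;i}D^i$ define functions $w_{ba;i}$. They are the functions of \cite[Sec.7]{CDKVL20}, where $S^\pm$, $\phi^\pm_{ab;n}$ and $\zeta$ are called $Q^\pm_{\bm1\bm1}$, $Q^\pm_{ab;n+1}$ and $(-1)^{1/p_1}$.

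\begin{theorem}[{\cite[Thm.7.1]{CDKVL20}}]\label{thm:main}
For every partition $\ul p$, every $\ul p$-KdV tau-function and every $\ul m$ with $\tau^{\ul m}\neq0$, the functions $w_{ba;i}$ given by \eqref{eq:sol} solve the Hamiltonian hierarchy \eqref{eq:ham}.
\end{theorem}

We compute the right-hand sides of \eqref{eq:ham} in Section \ref{sec:flows}, and prove the theorem in Section \ref{sec:proof}.

\section{The Hamiltonian equations in Adler form}\label{sec:flows}

In this section $M$ and $\mc L$ are again the operators \eqref{eq:ML} over $\mc W$.

\begin{theorem}\label{thm:flows}
Let $\mc N_j$ be the $r\times r$ block matrix $\diag(\mc L^{1+j/p_1},0)$. Then
\begin{equation}\label{eq:adler}
\{\tint h_j,M\}^{\mc W}=(\mc N_jM^{-1})_+M-M(M^{-1}\mc N_j)_+\,,\qquad j\geq1\,.
\end{equation}
\end{theorem}

\subsection{Hamiltonian flows on the slice}

Put
$$
J=f+\sum w_{ba;i}E^i_{ab}\ \in\mc W\otimes\mf g\,,\qquad A=\partial+J\,.
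$$
By Theorem \ref{thm:structure}, $w(J)=w$ for all $w\in\mc W$. Also $(\rho v)(J)=v(J)$ for all $v\in\mc V(\mf g)$, since $U\subset\mf g_{\geq0}$. A \emph{variation} is a derivation $\delta$ of $\mc W$ commuting with $\partial$. As the generators are free, $\delta J$ can be any element of $\mc W\otimes U$.

We shall use the fact that the pairing $\tint uv$ on $\mc W$ is non-degenerate. Indeed, the highest derivatives enter a total derivative linearly. So $u\,(\partial^nw_{11;0})^2\notin\partial\mc W$ if $u\neq0$ and $n$ is large.

\begin{lemma}\label{lem:slice}
Let $h\in\mc W$ and $R\in\mc W\otimes\mf g$. Suppose that $[A,R]\in\mc W\otimes U$, and that $\tint\delta h=\tint\tr(R\,\delta J)$ for every variation $\delta$. Then $\{\tint h,J\}^{\mc W}=[A,R]$.
\end{lemma}

\begin{proof}
For $w\in\mc W$ and $\eta\in\mc W\otimes\mf g$, put $dw(\eta)=\frac d{d\epsilon}w(J+\epsilon\eta)|_{\epsilon=0}$. Let $\{g_i\}$ be a basis of $\mf g$, and let $G=\sum_i\frac{\delta h}{\delta g_i}(J)\,g_i$ be the gradient of $h$ at $J$, so that $\tint dh(\eta)=\tint\tr(G\eta)$.

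First we rewrite \eqref{eq:Wdef} in these terms. For $g\in\mf g$, sesquilinearity and the Leibniz rules give
$$
\{g_\lambda w\}=\sum_{i,n}\frac{\partial w}{\partial g_i^{(n)}}(\lambda+\partial)^n\{g_\lambda g_i\}\,,\qquad
\{h_\lambda w\}|_{\lambda=0}=\sum_i\{{g_i}_{\,\partial}\,w\}_\to\frac{\delta h}{\delta g_i}\,,
$$
where the arrow means that $\lambda$ acts as $\partial$ on the factor to its right. Evaluate the first formula at $J$, and let $\lambda$ act as $\partial$ on an element $c\in\mc W$. Then $\{g_\lambda g_i\}$ becomes $\tr(g_i[A,cg])$, so $\{g_\lambda w\}$ becomes $dw([A,cg])$. Hence, for all $w\in\mc W$,
\begin{gather}
dw([A,\nu])=0\quad\text{if }\nu\in\mc W\otimes\mf g_{\geq1/2}\,,\label{eq:gauge}\\
\{\tint h,w\}^{\mc W}=dw([A,G])\,.\label{eq:bracket}
\end{gather}

We claim that $\nu=R-G$ lies in $\mc W\otimes\mf g_{\geq1}$. Since $\delta h=dh(\delta J)$, the hypothesis on $R$ shows that $\nu$ is orthogonal to $U$ for the trace form. By \eqref{eq:gauge} with $w=h$, we have $\tint\tr([A,G]\eta)=-\tint\tr(G[A,\eta])=0$ for all $\eta\in\mc W\otimes\mf g_{\geq1/2}$. Thus $[A,G]$, and with it $[A,\nu]$, lies in $\mc W\otimes\mf g_{\geq0}$. Suppose that the lowest non-zero component $\nu_k$ of $\nu$ has degree $k<1$. The component of degree $k-1$ of $[A,\nu]$ is $[f,\nu_k]$, so $[f,\nu_k]=0$. Then $\nu_k$ is orthogonal both to $[f,\mf g]$ and to the graded space $U$. These span $\mf g$, so $\nu_k=0$, a contradiction.

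By the claim and \eqref{eq:gauge}, we may replace $G$ by $R$ in \eqref{eq:bracket}. Since $[A,R]\in\mc W\otimes U$, the element $dw_{ba;i}([A,R])$ is the coefficient of $E^i_{ab}$ in $[A,R]$. The lemma follows.
\end{proof}

\subsection{The companion matrix}

Let $\Tr=\tint\Res_D\tr$ be Adler's trace. It satisfies $\Tr K\widetilde K=\Tr\widetilde KK$ \cite{Adl79,Dic03}.

\begin{lemma}\label{lem:companion}
Let $h\in\mc W$, and let $X,Y$ be $r\times r$ matrix differential operators over $\mc W$. Suppose that $XM-MY$ is admissible, and that $\tint\delta h=\Tr(YM^{-1}\delta M)$ for every variation $\delta$. Then $\{\tint h,M\}^{\mc W}=XM-MY$.
\end{lemma}

\begin{proof}
Consider the $N\times r$ matrices $I$ and $C$ with entries
$$
I_{(a,i),b}=\delta_{ab}\delta_{i1}\,,\qquad C_{(a,i),b}=\delta_{ab}D^{p_a-i}\,.
$$
We have $(-D+f)C=-ID^{\ul p}$ and $E^i_{ab}C=IE_{ab}D^i$. Therefore
\begin{equation}\label{eq:companion}
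AC=IM\,,\qquad(\delta J)C=I\,\delta M\,,\qquad CM^{-1}=A^{-1}I=-ID^{-1}+O(D^{-2})\,.
\end{equation}
Moreover, by admissibility, $I(XM-MY)=\eta C$ for some $\eta\in\mc W\otimes U$.

The constant $r\times N$ matrix $\Pi$ that selects the rows $(a,p_a)$ satisfies $\Pi C=\id$. Divide $CY\Pi$ by the first order operator $A=\partial+J$: we get $CY\Pi=ZA-R$, with $Z$ differential and $R\in\mc W\otimes\mf g$. Multiplying on the right by $C$ gives
\begin{equation}\label{eq:division}
CY=ZIM-RC\,.
\end{equation}
We check that $R$ satisfies the two hypotheses of Lemma \ref{lem:slice}.

Multiply \eqref{eq:division} on the left by $A$. The left-hand side becomes $IMY=IXM-\eta C$, and the right-hand side becomes $AZIM-[A,R]C-RIM$. Hence
$$
([A,R]-\eta)\,CM^{-1}=AZI-RI-IX\,.
$$
The left-hand side has negative order and the right-hand side is differential, so both vanish. Thus $([A,R]-\eta)C=0$, and comparing powers of $D$ gives $[A,R]=\eta$.

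Next, \eqref{eq:division} and \eqref{eq:companion} give $\Res_D(CYM^{-1})=RI$. Since $\delta J=II^T\delta J$, we obtain
$$
\tint\tr(R\,\delta J)=\tint\tr(I^T\delta J\,RI)=\Tr(I^T\delta J\,CYM^{-1})=\Tr(\delta M\,YM^{-1})=\tint\delta h\,.
$$
By Lemma \ref{lem:slice}, $\{\tint h,J\}^{\mc W}=\eta$. So $I\{\tint h,M\}^{\mc W}=\eta C=I(XM-MY)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flows}}

We apply Lemma \ref{lem:companion} to $X=(\mc N_jM^{-1})_+$ and $Y=(M^{-1}\mc N_j)_+$. The differential operator $XM-MY$ equals
$$
M(M^{-1}\mc N_j)_--(\mc N_jM^{-1})_-M\,.
$$
The $(a,b)$ entry of the first term has order less than $p_a$. It vanishes unless $b\leq r_1$, and in that case $p_a=\min\{p_a,p_b\}$. The same holds for the second term, with the roles of $a$ and $b$ exchanged. So $XM-MY$ is admissible.

The upper left block of $M^{-1}$ is $\mc L^{-1}$. Hence, by the cyclicity of the trace,
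$$
\tint\delta h_j=\Tr(\mc L^{j/p_1-1}\delta\mc L)=-\Tr\big(\mc L^{1+j/p_1}\delta(\mc L^{-1})\big)
=-\Tr\big(\mc N_j\,\delta(M^{-1})\big)\,.
$$
The last expression is $\Tr(M^{-1}\mc N_j\cdot M^{-1}\delta M)$. By \eqref{eq:neg}, $M^{-1}\delta M$ has negative order, so $M^{-1}\mc N_j$ may be replaced here by its differential part $Y$. Both hypotheses of Lemma \ref{lem:companion} hold. \qed

\subsection{Evolution of the four blocks}

\begin{corollary}\label{cor:blocks}
Given functions $w_{ba;i}(x,t_1,t_2,\dots)$, form $W$, $M$ and $\mc L$ as in \eqref{eq:ML}, and let $B_j=(\mc L^{j/p_1})_+$. These functions solve \eqref{eq:ham} if and only if, for all $j\geq1$,
\begin{enumerate}[(i)]
\item $\partial_{t_j}W_{\bm2\bm2}=0$;
\item $(\partial_{t_j}W_{\bm1\bm2}-B_jW_{\bm1\bm2})M_{\bm2\bm2}^{-1}$ and $M_{\bm2\bm2}^{-1}(\partial_{t_j}W_{\bm2\bm1}+W_{\bm2\bm1}B_j)$ are differential operators;
\item $\partial_{t_j}\mc L=[B_j,\mc L]$.
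\end{enumerate}
\end{corollary}

\begin{proof}
Formula \eqref{eq:adler} is an identity of differential polynomials, so we may substitute the given functions in it. The first block row of $M^{-1}$ is $\mc L^{-1}(\id,\,-W_{\bm1\bm2}M_{\bm2\bm2}^{-1})$. Its first block column has the blocks $\mc L^{-1}$ and $-M_{\bm2\bm2}^{-1}W_{\bm2\bm1}\mc L^{-1}$. Using \eqref{eq:neg}, we get
$$
(\mc N_jM^{-1})_+=\begin{pmatrix}B_j&-Q_{\bm1\bm2}\\0&0\end{pmatrix},\qquad
(M^{-1}\mc N_j)_+=\begin{pmatrix}B_j&0\\-Q_{\bm2\bm1}&0\end{pmatrix},
$$
where $Q_{\bm1\bm2}=(B_jW_{\bm1\bm2}M_{\bm2\bm2}^{-1})_+$ and $Q_{\bm2\bm1}=(M_{\bm2\bm2}^{-1}W_{\bm2\bm1}B_j)_+$. So \eqref{eq:ham} reads
\begin{equation}\label{eq:blocks}
\begin{aligned}
\partial_{t_j}W_{\bm2\bm2}&=0\,,\\
\partial_{t_j}W_{\bm1\bm2}&=B_jW_{\bm1\bm2}-Q_{\bm1\bm2}M_{\bm2\bm2}\,,\\
\partial_{t_j}W_{\bm2\bm1}&=-W_{\bm2\bm1}B_j+M_{\bm2\bm2}Q_{\bm2\bm1}\,,\\
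\partial_{t_j}W_{\bm1\bm1}&=[B_j,M_{\bm1\bm1}]-Q_{\bm1\bm2}W_{\bm2\bm1}+W_{\bm1\bm2}Q_{\bm2\bm1}\,.
\end{aligned}
\end{equation}
By \eqref{eq:neg} with $\Delta=\partial_{t_j}W$, the two operators in (ii) have differential parts $-Q_{\bm1\bm2}$ and $Q_{\bm2\bm1}$. Thus (i) and (ii) are equivalent to the first three equations. When these hold, differentiating \eqref{eq:ML} gives
$$
\partial_{t_j}\mc L-[B_j,\mc L]
=\partial_{t_j}W_{\bm1\bm1}-[B_j,M_{\bm1\bm1}]+Q_{\bm1\bm2}W_{\bm2\bm1}-W_{\bm1\bm2}Q_{\bm2\bm1}\,,
$$
so the fourth equation is equivalent to (iii).
\end{proof}

\begin{remark}\label{rem:compare}
Equations \eqref{eq:blocks} are the explicit evolution equations of \cite[Thm.12.1]{CDKVL20}. The last one is misprinted in that theorem, and appears in the present form in Example 14.2 there.

Condition (ii) cannot be dropped when $r>r_1$. For instance, if $W_{\bm1\bm1}$, $W_{\bm2\bm1}$ and $W_{\bm2\bm2}$ vanish, then (i) and (iii) hold whatever $W_{\bm1\bm2}$ is. In \cite[Sec.13]{CDKVL20} only (i) and (iii) are checked for the functions \eqref{eq:sol}. We check all three conditions.
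\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $W$ be given by \eqref{eq:sol}. Then $M_{\bm2\bm2}=-D^{\ul q}$, and condition (i) of Corollary \ref{cor:blocks} holds.

Put $y_k=(-x)^k/k!$ for $k\geq0$, and $y_k=0$ for $k<0$. Then $D[y_k]=y_{k-1}$, and $\sum_{i+k=n}(-1)^ky_iy_k=\delta_{n0}$ by the binomial formula. This has two consequences:
\begin{equation}\label{eq:y}
K^\pm_{ab}[y_k]=\phi^\pm_{ab;k}\quad(0\leq k<p_b)\,,\qquad
D^{-n}=\sum_{i+k=n-1}(-1)^ky_iD^{-1}\circ y_k\quad(n\geq1)\,.
\end{equation}
For the first, note that by \eqref{eq:K} the coefficient of $\phi^\pm_{ab;n}$ in $K^\pm_{ab}[y_k]$ is $\sum_i(-1)^iy_iy_{k-n-i}=\delta_{kn}$. For the second, expand $D^{-1}\circ y_k=\sum_{s\geq0}(-1)^sy_{k-s}D^{-s-1}$ and collect the powers of $D$.

By \eqref{eq:minus} and \eqref{eq:y}, the $(a,c)$ entry of $\mc L_-=-\big(K^+D^{-\ul q}(K^-)^*\big)_-$ is
$$
-\sum_{b>r_1}\ \sum_{i+k=p_b-1}(-1)^k\phi^+_{ab;i}\,D^{-1}\circ\phi^-_{cb;k}\,.
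$$
So $\mc L_-=(\Lambda^{p_1})_-$ by Proposition \ref{prop:wave}(a), while $\mc L_+=(\Lambda^{p_1})_+$ by the definition of $W_{\bm1\bm1}$. Since $\Lambda$ has leading term $\zeta D$, it follows that $\mc L^{1/p_1}=\Lambda$. The operators $B_j$ of Corollary \ref{cor:blocks} are therefore those of Section \ref{sec:lax}, and (iii) follows from Proposition \ref{prop:wave}(b).

The $y_k$ do not depend on $t_j$. So, by \eqref{eq:y} and the equations for $\Phi^\pm$ in Proposition \ref{prop:wave}(b), the entries in column $b$ of
$$
\partial_{t_j}K^+-B_jK^+\qquad\text{and}\qquad\partial_{t_j}K^-+B_j^*K^-
$$
annihilate $y_0,\dots,y_{p_b-1}$. A differential operator annihilating these polynomials has no terms of order less than $p_b$. Hence both matrices are divisible on the right by $D^{\ul q}$. The first of them is $-(\partial_{t_j}W_{\bm1\bm2}-B_jW_{\bm1\bm2})$. The adjoint of the second is $\partial_{t_j}W_{\bm2\bm1}+W_{\bm2\bm1}B_j$, which is thus divisible on the left by $D^{\ul q}$. This is (ii), and the theorem follows from Corollary \ref{cor:blocks}. \qed

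\section{An example}

The partition $\ul p=(2,1)$ illustrates Section \ref{sec:flows} and gives a check of the signs. Here
$$
M=\begin{pmatrix}-D^2+uD+v&\alpha\\ \beta&-D+\gamma\end{pmatrix},\qquad
J=\begin{pmatrix}u&v&\alpha\\1&0&0\\0&\beta&\gamma\end{pmatrix}.
$$
One finds $B_1=\zeta(D-\frac u2)$ and $\tint h_1=-\zeta\tint(v+\frac{u^2}4)$. Writing a prime for $\partial$, equations \eqref{eq:blocks} for $j=1$ become
\begin{gather*}
\partial_{t_1}u=\partial_{t_1}\gamma=0\,,\qquad
\partial_{t_1}v=-\zeta\big(v'+\tfrac12u''+\tfrac12uu'\big)\,,\\
\partial_{t_1}\alpha=-\zeta\big(\alpha'-(\gamma-\tfrac u2)\alpha\big)\,,\qquad
\partial_{t_1}\beta=-\zeta\big(\beta'+(\gamma-\tfrac u2)\beta\big)\,.
\end{gather*}
This system is $\partial_{t_1}J=[A,R]$, with
$$
R=-\zeta\begin{pmatrix}\frac u2&v+\frac{u'}2&\alpha\\1&-\frac u2&0\\0&\beta&0\end{pmatrix}.
$$
We have $\tr(R\,\delta J)=-\zeta\,\delta(v+\frac{u^2}4)$, in agreement with Lemma \ref{lem:slice}.

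\end{document}
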